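# Horn's inequalities and a sharper Harder–Narasimhan bound for $p$-divisible groups with ramified action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bijakowski and Marrama proved that $\mathrm{HN}(H[p],\iota)\le \mathrm{Hdg}^{\rm int}(H,\iota)\le \mathrm{PR}(H,\iota)$ for a $p$-divisible group $H$ with an action $\iota$ of $\mathcal O_F$. We improve both inequalities. We replace the second by a necessary and sufficient condition: the partial integral Hodge polygons that occur are the spectra of averages of Hermitian projections of prescribed ranks. We strengthen the first by an explicit correction term, which is attained by examples for every ramified $F$. For tame $F$ we determine exactly when the first inequality can be an equality at a vertex. We also classify the group schemes $H[\pi]$ and their Harder–Narasimhan polygons.

## 1. Introduction

### Setting

Let $F/\mathbb Q_p$ have degree $d=ef$, ramification index $e$, uniformiser $\pi$, residue field $k_F$ and maximal unramified subfield $F^{\rm nr}$. Let $K/\mathbb Q_p$ be complete for a real valuation $v$ with $v(p)=1$. As in [BM], we assume that its residue field $k$ is perfect and that $K$ contains a Galois closure of $F$. Put $\Gamma_K=v(K^\times)$. The letters $\tau$ and $\upsilon$ denote embeddings of $F$ and of $F^{\rm nr}$ in $K$.

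We identify a tuple $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ with the concave polygon with values $\lambda(i)=\lambda_1+\dots+\lambda_i$. We write $\nu\le\lambda$ if $\nu$ lies below $\lambda$ and has the same end points.

Let $(H,\iota)$ be a $p$-divisible group over $\mathcal O_K$ of height $dn$ with an action of $\mathcal O_F$. Its *signature* is $r=(r_\tau)$, where $r_\tau\in[0,n]$ is the dimension of the $\tau$-eigenspace of $\omega_H\otimes K$. Put $r^\upsilon=(r_\tau)_{\tau|\upsilon}$. Decompose $\omega_H=\bigoplus_\upsilon\omega_{H,\upsilon}$ and write
$$\omega_{H,\upsilon}/\pi\omega_{H,\upsilon}\cong\bigoplus_{i=1}^n\mathcal O_K/a_i,\qquad \lambda^\upsilon=(v(a_1)\ge\dots\ge v(a_n)).$$
We call the $\lambda^\upsilon$ the *partial Hodge polygons*. For a finite flat group scheme $G$ of height $fn$ with a $k_F$-action, they are defined in the same way from $\omega_{G,\upsilon}$.

The integral Hodge polygon and the Pappas–Rapoport polygon are
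$$\mathrm{Hdg}^{\rm int}(H,\iota)=\lambda:=\frac1f\sum_\upsilon\lambda^\upsilon,\qquad \mathrm{PR}(H,\iota)(x)=\frac1d\sum_\tau\min(x,r_\tau).$$
Finally, $\mathrm{HN}(H[p],\iota)$ and $\mathrm{HN}(H[\pi],\iota^{\rm nr})$ are Fargues' Harder–Narasimhan polygons [Fa], with both coordinates divided by $d$ and by $f$ respectively.

### Previous results

The best general result I know of is the main theorem of Bijakowski and Marrama [BM, Corollary 4.4 and Theorem 4.8]. With the intermediate term from its proof, it reads
$$\mathrm{HN}(H[p],\iota)\le\mathrm{HN}(H[\pi],\iota^{\rm nr})\le\mathrm{Hdg}^{\rm int}(H,\iota)\le\mathrm{PR}(H,\iota).\tag{1.1}$$
The middle inequality is due to Fargues [Fa] and Shen [Sh]. The inequality between the outer terms was first proved by Marrama [Ma] for discretely valued $K$.

In the special fibre, Bijakowski and Hernandez [BH] proved $\mathrm{Hdg}(H_k,\iota)\le\mathrm{PR}(H,\iota)$. Bijakowski [B, §2] showed that this inequality is also sufficient for the existence of a Pappas–Rapoport filtration. As we shall see, the last inequality of (1.1) is not sufficient for the existence of $H$.

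### New results

For integers $0\le r_1,\dots,r_e\le n$, let $\mathrm{Horn}_n(r_1,\dots,r_e)$ be the set of decreasing spectra of the matrices
$$\tfrac1e(P_1+\dots+P_e),\qquad P_l\text{ an orthogonal projection of }\mathbb C^n\text{ of rank }r_l.$$
This is a rational polytope. Its inequalities are recalled in (2.2).

**Theorem A.** Fix $n$ and a signature $r$.

1. Every $(H,\iota)$ of height $dn$ and signature $r$ satisfies $\lambda^\upsilon\in\mathrm{Horn}_n(r^\upsilon)$ for all $\upsilon$.
2. If $K$ is discretely valued or algebraically closed, every family $\lambda^\upsilon\in\mathrm{Horn}_n(r^\upsilon)\cap\Gamma_K^n$ arises from such an $(H,\iota)$ over $\mathcal O_K$.
3. Let $K$ be algebraically closed, and let $G$ be a finite flat commutative group scheme of height $fn$ over $\mathcal O_K$ with a $k_F$-action. Then $G$ is equivariantly isomorphic to $H[\pi]$ for some $(H,\iota)$ of signature $r$ if and only if its partial Hodge polygons lie in the polytopes $\mathrm{Horn}_n(r^\upsilon)$.

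Part 1 implies $\mathrm{Hdg}^{\rm int}\le \mathrm{PR}$ by Ky Fan's inequality. Two examples with $f=1$ show that it is strictly stronger.

* Take $e=2$, $n=2g$ and $r=(g,g)$. Decomposing a pair of projections into blocks of size at most two shows that the polytope is $\{\lambda:\lambda_n\ge0,\ \lambda_i+\lambda_{n+1-i}=1\}$. So $\mathrm{Hdg}^{\rm int}$ is symmetric even without a polarisation. The polytope has dimension $g$, whereas $\{\lambda\le\mathrm{PR}\}$ has dimension $2g-1$.
* Take $e=n=3$ and $r=(2,1,1)$. Since $\ker P_2\cap\ker P_3\neq0$, we have $\lambda_3\le\frac13$. So the straight line $(\frac49,\frac49,\frac49)\le\mathrm{PR}$ does not occur.

Next we improve the bound on $\mathrm{HN}(H[p],\iota)$. For $y\in\mathbb R$ put
$$\langle y\rangle=\min\Big(\lceil y\rceil-y,\ \frac{y-\lfloor y\rfloor}p\Big).$$
This vanishes exactly when $y\in\mathbb Z$. For integers $0<i<n$ put
$$c_i=\frac1e\min\Big\{\frac{\lambda_i-\lambda_{i+1}}2,\ \ \frac{p-1}d\,\max_J\Big\langle e\sum_{\upsilon\in J}\lambda^\upsilon(i)\Big\rangle\Big\},$$
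where $J$ runs through the sets of embeddings of $F^{\rm nr}$. The full set contributes $\langle d\lambda(i)\rangle$.

**Theorem B.** For every $(H,\iota)$ and every integer $0<i<n$,
$$\mathrm{HN}(H[p],\iota)(i)\le \mathrm{Hdg}^{\rm int}(H,\iota)(i)-c_i .$$
Moreover, let $e\ge2$, let $K$ be algebraically closed, and let $m\in\Gamma_K$ satisfy $0<m\le\frac1{d(p+1)}$. Then some $(H,\iota)$ with $\lambda=(1-m,m)$ attains equality, with $c_1=(p-1)m/e$.

In particular, $\mathrm{HN}(H[p],\iota)$ can pass through a vertex $(i,\lambda(i))$ of $\lambda$ only if all $e\lambda^\upsilon(i)$ are integers. For $d=e=n=2$, $r=(1,1)$, $p>3$ and small Hasse invariant, the bound is consistent with the canonical subgroup formula in [BM, Remark 4.6].

**Theorem C.**

1. Suppose that $\lambda_i>\lambda_{i+1}$ and $\mathrm{HN}(H[p],\iota)(i)=\lambda(i)$. Then the Harder–Narasimhan filtration of $H[p]$ has a step $G$ of height $di$, and $\omega_G$ is free over $\mathcal O_K/p$.
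2. Let $p\nmid e$ and let $K$ be algebraically closed. Fix $r$ and decreasing tuples $\lambda^\upsilon\in\Gamma_K^n$ whose average satisfies $\lambda_i>\lambda_{i+1}$. There is an $(H,\iota)$ with these invariants and with $\mathrm{HN}(H[p],\iota)(i)=\lambda(i)$ if and only if $r=r_++r_-$ for signatures $r_\pm$ such that, for all $\upsilon$,
$$(\lambda^\upsilon_1,\dots,\lambda^\upsilon_i)\in\mathrm{Horn}_i(r_+^\upsilon),\qquad(\lambda^\upsilon_{i+1},\dots,\lambda^\upsilon_n)\in\mathrm{Horn}_{n-i}(r_-^\upsilon).$$

By contrast, the middle inequality of (1.1) admits no improvement.

**Theorem D.** Let $K$ be algebraically closed. A family $(\nu,(\lambda^\upsilon)_\upsilon)$ of decreasing $n$-tuples occurs as $\mathrm{HN}(H[\pi],\iota^{\rm nr})$ and the partial Hodge polygons of some $(H,\iota)$ of signature $r$ if and only if all entries lie in $\Gamma_K$, each $\lambda^\upsilon$ lies in $\mathrm{Horn}_n(r^\upsilon)$, and $\nu\le\frac1f\sum\lambda^\upsilon$.

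I do not determine all possible polygons $\mathrm{HN}(H[p],\iota)$, and $c_i$ is not claimed to be optimal for every $\lambda$. The necessity in Theorem C(2) is left open when $p\mid e$.

## 2. Preliminaries

### 2.1. Matrices over valuation rings

Let $\mathcal O$ be the valuation ring of a field with a real valuation. For $X\in M_n(\mathcal O)$ with $\det X\ne0$, let $\operatorname{inv}X$ be the decreasing tuple of valuations of its elementary divisors.

For an $n\times j$ matrix $Y$ of rank $j$ over $\mathcal O$, let $\mu(Y)$ be the least valuation of a maximal minor. It vanishes exactly when the columns of $Y$ span a direct summand. If $\operatorname{inv}X=\lambda$, the Smith normal form of $X$ gives
$$\lambda(n)-\lambda(n-j)\le\mu(XY)-\mu(Y)\le\lambda(j).\tag{2.1}$$

We use the solution of Horn's problem, due to Klyachko and Knutson–Tao, together with the Green–Klein theorem, in the form of [Fu, §10, Theorem 17]. It says two things.

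First, over any discrete valuation ring, partitions $\alpha(1),\dots,\alpha(e),\gamma$ of length at most $n$ are the invariant factors of $e$ matrices of size $n$ and of their product if and only if they are the spectra of $e$ Hermitian matrices of size $n$ and of their sum.

Second, for real tuples the Hermitian condition is given by the trace equality and Horn's inequalities. In our case, $\mathrm{Horn}_n(r_1,\dots,r_e)$ consists of the decreasing tuples with
$$e\lambda(n)=\sum_lr_l,\qquad e\sum_{i\in I}\lambda_i\le\sum_{l=1}^e\big|I_l\cap\{1,\dots,r_l\}\big|.\tag{2.2}$$
Here $I,I_1,\dots,I_e$ run through the subsets of $\{1,\dots,n\}$ of a common size such that $s_I$ occurs in $s_{I_1}\cdots s_{I_e}$. For $I=\{i_1<\dots<i_b\}$, the symbol $s_I$ denotes the Schur function of the partition $(i_b-b,\dots,i_1-1)$.

Write $D_r(y)=\operatorname{diag}(y,\dots,y,1,\dots,1)$, with $r$ entries equal to $y$.

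**Lemma 2.1.** Suppose that $\operatorname{Frac}\mathcal O$ is discretely valued, or algebraically closed of characteristic $p$. Let $y_1,\dots,y_e\in\mathcal O$ have valuation $1/e$. A matrix $X\in M_n(\mathcal O)$ with $\det X\neq0$ can be written as
$$X=g_0D_{r_1}(y_1)g_1\cdots D_{r_e}(y_e)g_e,\qquad g_l\in GL_n(\mathcal O),$$
if and only if $\operatorname{inv}X\in\mathrm{Horn}_n(r_1,\dots,r_e)$.

*Proof.* The discrete case is the cited theorem.

For the other case, absorb units so that all $y_l$ equal one element $y$, and take $X$ diagonal. Divide (2.2) by $e$ and replace $1/e$ by $v(y)$. For fixed $n$ and $r$, the assertion for all such $X$ and all nonzero $y\in\mathcal O$ is then a first-order sentence about valued fields.

This sentence holds in every finite extension of $\mathbb F_p((T))$, hence in their union. By Robinson's theorem [R], the theory of algebraically closed, nontrivially valued fields of characteristic $p$ is complete. So the sentence holds in all of them. ∎

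A general result of this kind for buildings is proved in [KLM].

### 2.2. Breuil–Kisin–Fargues modules

Let $C$ be the completed algebraic closure of $K$. The invariants above, and the Harder–Narasimhan filtration, are compatible with base change to $\mathcal O_C$ [BM, §§3.3, 3.5, 4.1]. We may therefore assume $K=C$, except in the discretely valued case of Theorem A(2).

Put $R=\mathcal O_{C^\flat}$, and let $A_{\inf}$ be its ring of Witt vectors, with Frobenius $\varphi$. Let $t=p^\flat$ and $\xi=p-[t]$. Then $\xi$ generates the kernel of $\theta:A_{\inf}\to\mathcal O_C$, and $R/t=\mathcal O_C/p$.

We use the classification of Fargues, Lau, Scholze–Weinstein and Anschütz–Le Bras. See [L, Theorem 1.5 and Corollary 1.6] for $p\geq3$, and [SW, Theorem 14.4.1] and [ALB, §5.1] for all $p$. In Lau's normalisation, it gives anti-equivalences $G\mapsto M(G)$ between:

* $p$-divisible groups over $\mathcal O_C$, and finite free $A_{\inf}$-modules $M$ with a linear map $\Phi:\varphi^*M\to M$ whose cokernel is killed by $\xi$;
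* finite flat commutative group schemes over $\mathcal O_C$ killed by $p$, and finite free $R$-modules with such a map whose cokernel is killed by $t$.

These functors are exact and send the kernel of an isogeny to the cokernel of the corresponding map of modules. The rank of $M(G)$ is the height of $G$, and $\operatorname{coker}\Phi\cong\omega_G$ naturally. In particular, for finite $G$,
$$\deg G=\deg M(G):=v(\det\Phi).$$

Let $G$ be killed by $p$. A closed flat subgroup $G'$ gives a saturated $\Phi$-stable submodule $N=\ker(M(G)\to M(G'))$. Conversely, every such $N$ arises in this way. Indeed, $M(G)/N=M(G')$ for some morphism $G'\to G$. Let $G''$ be the flat closure of its generic image. Then $M(G'')\to M(G')$ is surjective and $\operatorname{ht}G''\le\operatorname{ht}G'$, so $G'\cong G''$.

### 2.3. The action of $\mathcal O_F$

We have $\mathcal O_F\otimes_{\mathbb Z_p}A_{\inf}=\prod_\upsilon W_\upsilon$. Each factor $W=W_\upsilon$ is a ring of ramified Witt vectors of $R$. It is a $\pi$-adically complete local domain with
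$$W/\pi=R,\qquad W/p=W/\pi^e=R[u]/u^e,$$
where $u$ is the image of $\pi$. A bar denotes reduction modulo $\pi$. Frobenius induces $\mathcal O_F$-linear isomorphisms $W_{\upsilon^-}\to W_\upsilon$, where $\upsilon\mapsto\upsilon^-$ is a cyclic permutation.

For $\tau|\upsilon$, the kernel of $\theta_\tau=\tau\otimes\theta:W\to\mathcal O_C$ is generated by
$$\xi_\tau=\pi-[\tau(\pi)^\flat].$$
This follows by $\pi$-adic approximation from $W/(\pi,\xi_\tau)=\mathcal O_C/\tau(\pi)$. Each $\xi_\tau$ divides $\xi$, and $\theta_{\tau'}(\xi_\tau)\ne0$ for $\tau'\ne\tau$. Hence $\prod_{\tau|\upsilon}\xi_\tau$ divides $\xi$. The quotient is a unit, since $v(\bar\xi_\tau)=1/e$ and $v(\bar\xi)=1$.

For $x=\sum_{a\ge0}[x_a]\pi^a\in W$ and $s>0$, put
$$v_s(x)=\min_a\big(v(x_a)+as\big).$$
This is a valuation [FF, §1.4], and we extend it to $\operatorname{Frac}W$. For nonzero $x\in W$ we have $0\le v_s(x)\le v(\bar x)$, and $s\mapsto v_s(x)$ is concave. On an open interval where this function is affine, it equals $v(x_a)+as$ for one index $a$.

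Call $A\in M_n(W)$ *admissible* if $\det A\ne0$ and $\xi A^{-1}\in M_n(W)$. Its *signature* is the family of coranks over $C$ of the matrices $\theta_\tau(A)$, for $\tau|\upsilon$.

Now let $M=M(H)=\bigoplus_\upsilon M_\upsilon$. Multiplication by $\pi^{e-1}$ embeds $M/\pi M$ in $M/pM$. So $M/\pi M$ is torsion free, hence free, over $R$. Lifting a basis shows that $M_\upsilon$ is free over $W_\upsilon$. The injective maps $\varphi^*M_{\upsilon^-}\to M_\upsilon$ show that all the ranks equal $n$.

In chosen bases these maps are admissible matrices $A_\upsilon$ with cokernel $\omega_{H,\upsilon}$. Thus
$$A_\upsilon\text{ has signature }r^\upsilon,\qquad\operatorname{inv}\bar A_\upsilon=\lambda^\upsilon,\qquad(\bar A_\upsilon)_\upsilon\text{ describes }M(H[\pi]).\tag{2.3}$$
Conversely, every family of admissible matrices of size $n$ defines an $(H,\iota)$.

## 3. Proof of Theorem A

Fix $\upsilon$ and number the embeddings $\tau|\upsilon$ as $\tau_1,\dots,\tau_e$. Write $\xi_l$ and $\theta_l$ accordingly. The next lemma is a matrix form of the splitting construction of Pappas and Rapoport [PR].

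**Lemma 3.1.** A matrix $A\in M_n(W)$ is admissible of signature $(r_1,\dots,r_e)$ if and only if
$$A=g_0D_{r_1}(\xi_1)g_1\cdots D_{r_e}(\xi_e)g_e\qquad\text{with } g_l\in GL_n(W).$$

*Proof.* Such a product is admissible. It has the stated signature because $\theta_l(\xi_{l'})\ne0$ for $l\ne l'$.

Conversely, let $B\in M_n(W)$ satisfy $BA=\xi_1\cdots\xi_e$. The map $GL_n(W)\to GL_n(\mathcal O_C)$ given by $\theta_1$ is surjective. So there is $g\in GL_n(W)$ such that the first $r_1$ rows of $\theta_1(gA)$ vanish and the others are linearly independent. Write $gA=D_{r_1}(\xi_1)A'$ with $A'\in M_n(W)$.

Since $\theta_1(Bg^{-1})\theta_1(gA)=0$, the last $n-r_1$ columns of $Bg^{-1}$ are divisible by $\xi_1$. Hence $B'=\xi_1^{-1}Bg^{-1}D_{r_1}(\xi_1)$ lies in $M_n(W)$, and $B'A'=\xi_2\cdots\xi_e$. For $l\ge2$ the corank of $\theta_l(A')$ is $r_l$. Repeating this step $e$ times leaves an invertible matrix. ∎

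Since $GL_n(W)\to GL_n(R)$ is surjective, Lemmas 2.1 and 3.1 give the following.

**Proposition 3.2.** A matrix $X\in M_n(R)$ lifts to an admissible matrix of signature $r^\upsilon$ if and only if $\det X\ne0$ and $\operatorname{inv}X\in\mathrm{Horn}_n(r^\upsilon)$. ∎

With (2.3), this proves part 1 and the necessity in part 3.

For the sufficiency in part 3, note that $M(G)$ is the sum of $f$ components, each free of rank $n$ over $R$. Its Frobenius is given by matrices whose invariants are the partial Hodge polygons of $G$. Lifting these matrices by Proposition 3.2 gives $H$. Starting from diagonal matrices proves part 2 for algebraically closed $K$.

**The discretely valued case of part 2.** Write
$$\Lambda=\mathcal O_F\otimes_{\mathbb Z_p}\mathcal O_K=\prod_\upsilon\mathcal O_K[u]/E_\upsilon,\qquad E_\upsilon=\prod_{\tau|\upsilon}(u-\tau(\pi)).$$
By Lemma 2.1, for each $\upsilon$ there are $g_l\in GL_n(\mathcal O_K)$ such that
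$$A_\upsilon(u)=g_0D_{r_1}(u-\tau_1(\pi))g_1\cdots D_{r_e}(u-\tau_e(\pi))g_e$$
satisfies $\operatorname{inv}A_\upsilon(0)=\lambda^\upsilon$. Put $B_\upsilon=E_\upsilon A_\upsilon^{-1}$.

The cokernels of $A_\upsilon$ and $B_\upsilon$ on $\mathcal O_K[u]^n$ are successive extensions of modules $\mathcal O_K[u]/(u-\tau(\pi))$. So they are free over $\mathcal O_K$. They fit into an exact sequence
$$0\to\operatorname{coker}A_\upsilon\xrightarrow{B_\upsilon}(\mathcal O_K[u]/E_\upsilon)^n\to\operatorname{coker}B_\upsilon\to0.$$
Thus $\Omega=\bigoplus_\upsilon\operatorname{coker}A_\upsilon$ is a $\Lambda$-submodule and an $\mathcal O_K$-direct summand of $\Lambda^n$. It has signature $r$, and $\Omega_\upsilon/\pi\Omega_\upsilon=\operatorname{coker}A_\upsilon(0)$. It remains to realise $\Omega\subset\Lambda^n$ as a Hodge filtration.

The preimage of $\Omega\otimes k$ in $\mathbb D=(\mathcal O_F\otimes W(k))^n$ is again free of rank $n$. Choose an $\mathcal O_F$-linear injection $V:\mathbb D\to\mathbb D$, semilinear for the inverse Frobenius, with this image. Then $(\mathbb D,pV^{-1},V)$ is the Dieudonné module of a $p$-divisible group $H_1$ over $k$ with an $\mathcal O_F$-action. Its Hodge filtration is $(\Omega\subset\Lambda^n)\otimes k$.

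Let $\varpi$ be a uniformiser of $K$. Suppose that $H_a$ has been constructed over $\mathcal O_K/\varpi^a$, with its Hodge filtration identified with $(\Omega\subset\Lambda^n)/\varpi^a$. Evaluate its crystal on the square-zero thickening $\mathcal O_K/\varpi^{a+1}$ with trivial divided powers. By Nakayama's lemma and a rank count, the identification lifts to an isomorphism of this module with $(\Lambda/\varpi^{a+1})^n$.

By Grothendieck–Messing theory [Me, V.1.6], the $\mathcal O_F$-stable lift $\Omega/\varpi^{a+1}$ of the Hodge filtration defines an equivariant lift $H_{a+1}$. The limit of the $H_a$ is the required group. ∎

## 4. Proof of Theorem B

### 4.1. An integrality lemma

Put $S=(W/\pi^e)[1/t]=C^\flat[u]/u^e$. The next lemma is the key step. It extracts an integer from a reduction of $A$ to block triangular form that exists only modulo $p$.

**Lemma 4.1.** Let $A\in M_n(W)$ be admissible and let $0<j<n$. Let $\sigma$ be the sum of the $j$ smallest entries of $\operatorname{inv}\bar A$. Let $X_1,X_2$ be $n\times j$ matrices over $W$ whose reductions modulo $\pi$ have rank $j$. Suppose that $AX_1=X_2U$ over $S$ for some $U\in M_j(S)$. Then there is an integer $a$ with
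$$\sigma-\mu(\bar X_2)\le\frac ae\le\mu(\bar A\bar X_1).$$

*Proof.* Put $\alpha=\mu(\bar A\bar X_1)$ and $\varepsilon=\mu(\bar X_2)$. We may assume $\alpha-\sigma+\varepsilon<1/e$, since a closed interval of length at least $1/e$ meets $\frac1e\mathbb Z$. Let $D$ be the sum of the signature of $A$. By Lemma 3.1,
$$v(\det\bar A)=D/e,\qquad v_s(\det A)=Ds,\qquad v_s(\xi)=es\qquad(0<s<1/e).$$

*Choice of complements.* The columns of $\bar X_2$ and of $\bar A\bar X_1$ span the same subspace over $C^\flat$. Let $L$ be its intersection with $R^n$. Let the columns of $\bar Y_2$ be a basis of a complement of $L$ in $R^n$. Let the columns of $\bar Y_1$ be a basis of $R^n\cap\bar A^{-1}\bar Y_2(C^\flat)^{n-j}$. Then $\bar A\bar Y_1=\bar Y_2T$ for a square matrix $T$. By (2.1),
$$\beta:=v(\det T)=\mu(\bar A\bar Y_1)\le D/e-\sigma.$$

Lift $\bar Y_1,\bar Y_2$ to matrices $Y_1,Y_2$ over $W$, and put
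$$P_1=(X_1|Y_1),\quad P_2=(X_2|Y_2),\quad g=\det(AX_1|Y_2),\quad h=\det(X_2|AY_1).$$
Computing in the decomposition $R^n=L\oplus\bar Y_2R^{n-j}$ gives
$$v(\det\bar P_2)=\varepsilon,\qquad v(\bar g)=\alpha,\qquad v(\bar h)=\varepsilon+\beta,\qquad v(\det(\bar A\bar P_1))=\alpha+\beta.$$
Hence $\Delta=\det P_1\det P_2$ satisfies
$$\eta:=v(\bar\Delta)=\alpha+\beta-D/e+\varepsilon\le\alpha-\sigma+\varepsilon<1/e.$$
For $s>\eta$ we have $v_s(\Delta)=\eta$.

*The off-diagonal blocks.* Write $Z=P_2^{-1}AP_1$ and $Z'=Z^{-1}$ in blocks of sizes $j$ and $n-j$.

The matrix $(\det P_2)Z=\operatorname{adj}(P_2)AP_1$ has entries in $W$. By hypothesis its lower left block vanishes over $S$, so this block is divisible by $\pi^e$.

The matrix $\xi(\det P_1)Z'=\operatorname{adj}(P_1)(\xi A^{-1})P_2$ also has entries in $W$. Its upper right block is divisible by $\pi$, because $\bar P_2^{-1}\bar A\bar P_1$ is block diagonal.

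Therefore, for $\eta<s<1/e$, every entry of $Z_{21}Z'_{12}$ has $v_s$-valuation at least
$$(e+1)s-v_s(\xi)-v_s(\Delta)=s-\eta>0.$$
In particular, $v_s(\det(1-Z_{21}Z'_{12}))=0$.

*The determinant.* We have
$$\begin{pmatrix}Z_{11}&Z_{12}\\0&Z_{22}\end{pmatrix}Z'=\begin{pmatrix}1&0\\-Z_{21}Z'_{11}&1-Z_{21}Z'_{12}\end{pmatrix}.$$
Also $g=\det P_2\det Z_{11}$ and $h=\det P_2\det Z_{22}$. Taking determinants gives
$$gh=\Delta\cdot\det A\cdot\det(1-Z_{21}Z'_{12}).$$
Hence
$$v_s(g)+v_s(h)=\eta+Ds\qquad(\eta<s<1/e).\tag{4.1}$$

Both summands are concave in $s$, so both are affine on this interval. Their slopes are integers $a$ and $D-a$, and their constant terms are nonnegative. Thus
$$as\le v_s(g)\le\alpha,\qquad(D-a)s\le v_s(h)\le\varepsilon+\beta\le\varepsilon+D/e-\sigma.$$
Letting $s$ tend to $1/e$ proves the lemma. ∎

### 4.2. Degrees of subgroups

Let $G\subset H[p]$ be an $\mathcal O_F$-stable closed flat subgroup. Put $N=\ker(M/pM\to M(G))$. For $0\le l<e$ define
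$$N^{(l)}=\{\bar x: x\in M/pM,\ \pi^lx\in N\}\subset M/\pi M.$$
These submodules increase with $l$. They are the graded pieces of $N$ for the filtration induced by the powers of $\pi$. They are finite free over $R$ and stable under $\Phi$ and $k_F$.

By injectivity of $\Phi$, all components $N^{(l)}_\upsilon$ have the same rank, which we write as $n-i_l$. Since $\deg H[p]=d\lambda(n)$, we get
$$\operatorname{ht}G=f\sum_li_l,\qquad\deg G=d\lambda(n)-\sum_l\deg N^{(l)}.\tag{4.2}$$

Fix $l$, and let $L$ be the saturation of $N^{(l)}$ in $M/\pi M$. Put $\sigma_\upsilon=\lambda^\upsilon(n)-\lambda^\upsilon(i_l)$. By (2.1), the determinant of $\varphi^*L_{\upsilon^-}\to L_\upsilon$ has valuation $\sigma_\upsilon+\delta_\upsilon$ with $\delta_\upsilon\ge0$.

Let the columns of $\bar X_\upsilon$ be a basis of $N^{(l)}_\upsilon$, and put $\varepsilon_\upsilon=\mu(\bar X_\upsilon)\ge0$. Frobenius multiplies valuations by $p$, so
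$$\mu\big(\bar A_\upsilon\varphi(\bar X_{\upsilon^-})\big)=\sigma_\upsilon+\delta_\upsilon+p\varepsilon_{\upsilon^-}.\tag{4.3}$$
Subtracting $\varepsilon_\upsilon$ gives the valuation of the determinant of $\varphi^*N^{(l)}_{\upsilon^-}\to N^{(l)}_\upsilon$. With $\delta=\sum\delta_\upsilon$ and $\varepsilon=\sum\varepsilon_\upsilon$, it follows that
$$\deg N^{(l)}=f\big(\lambda(n)-\lambda(i_l)\big)+\delta+(p-1)\varepsilon.\tag{4.4}$$

By (4.2) and (4.4), the point $(x_G,y_G)=\frac1d(\operatorname{ht}G,\deg G)$ satisfies
$$x_G=\frac1e\sum_li_l,\qquad y_G\le\frac1e\sum_l\lambda(i_l).\tag{4.5}$$

### 4.3. The inequality

Fix $0<i<n$ and put $\gamma=\lambda_i-\lambda_{i+1}$. Let $\ell$ be the affine function of slope $(\lambda_i+\lambda_{i+1})/2$ with $\ell(i)=\lambda(i)$. By concavity,
$$\lambda(x)\le\ell(x)-\frac\gamma2|x-i|.$$
We claim that $y_G\le\ell(x_G)-c_i$ for every $G$ as above. The steps of the Harder–Narasimhan filtration are $\mathcal O_F$-stable [Fa, Corollaire 10], so the claim implies the inequality of Theorem B.

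**Case 1: some $i_l\ne i$.** Then (4.5) gives $y_G\le\ell(x_G)-\gamma/(2e)$.

**Case 2: all $i_l=i$.** Then $x_G=i$. All the $N^{(l)}$ have the same saturation, hence the same numbers $\delta_\upsilon$. From now on $\bar X_\upsilon$ and $\varepsilon_\upsilon$ refer to $l=0$. By (4.2) and (4.4),
$$\Theta:=d\lambda(i)-\deg G\ge e\delta+(p-1)\varepsilon.\tag{4.6}$$

Lift $\bar X_\upsilon$ to a matrix $X_\upsilon$ over $W_\upsilon$ whose columns modulo $p$ lie in $N_\upsilon$. These columns span a free $S$-module of rank $n-i$. This module equals $N_\upsilon[1/t]$, since both have dimension $e(n-i)$ over $C^\flat$.

As $N$ is $\Phi$-stable, Lemma 4.1 applies to $A_\upsilon$, with $X_1=\varphi(X_{\upsilon^-})$ and $X_2=X_\upsilon$. By (4.3), the interval
$$[\,e\sigma_\upsilon-e\varepsilon_\upsilon,\ e\sigma_\upsilon+e\delta_\upsilon+ep\varepsilon_{\upsilon^-}]$$
contains an integer.

Now $e\lambda^\upsilon(i)=\sum_{\tau|\upsilon}r_\tau-e\sigma_\upsilon$. Fix a set $J$ and put $y=e\sum_{\upsilon\in J}\lambda^\upsilon(i)$. Summing over $J$ shows that
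$$[\,y-e\delta-ep\varepsilon,\ y+e\varepsilon\,]$$
contains an integer. There are two possibilities.

* If this integer is at least $y$, then $\Theta\ge(p-1)\varepsilon\ge\frac{p-1}e(\lceil y\rceil-y)$.
* Otherwise, $\Theta\ge\frac{p-1}{pe}(e\delta+ep\varepsilon)\ge\frac{p-1}{pe}(y-\lfloor y\rfloor)$.

Thus $\Theta\ge\frac{p-1}e\langle y\rangle$ for every $J$. Therefore $y_G=\lambda(i)-\Theta/d\le\lambda(i)-c_i$, which proves the claim. ∎

### 4.4. Equality

Let $e\geq2$ and let $m$ be as in Theorem B. Write $t=xx'$ with $v(x)=m$, and write $p=w\pi^e$ with $w\in\mathcal O_F^\times$. For every $\upsilon$ take
$$A_\upsilon=\begin{pmatrix}[x]&w\pi\\ \pi^{e-1}&[x']\end{pmatrix}.$$
Its determinant is $-\xi$, so it is admissible, with all $r_\tau=1$. We have $\lambda^\upsilon=(1-m,m)$.

The bound on $m$ gives $\langle e|J|(1-m)\rangle=e|J|m$ for all $J$, and also $(p-1)m\le(1-2m)/2$. Hence $c_1=(p-1)m/e$.

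Since $v(x'x^{-p})>0$, Hensel's lemma gives a unit $y\in R$ with $y=1+x'x^{-p}y^p$. In each component of $M/pM$, with basis $b_1,b_2$, put
$$z=xb_1+yu^{e-1}b_2.$$
Regarding $\Phi$ as a semilinear map from one component to the next, we find
$$\Phi(z)=x^pz,\qquad\Phi(u^lb_1)=x\,u^lb_1\quad(1\le l\le e-1).$$

The vectors $z,ub_1,\dots,u^{e-1}b_1$, taken in all components, span a saturated $\Phi$-stable submodule of rank $d$ and degree $f(p+e-1)m$. The corresponding subgroup has height $d$ and degree $d-f(p+e-1)m$. Therefore
$$\mathrm{HN}(H[p],\iota)(1)\ge1-m-\frac{p-1}e\,m=\lambda(1)-c_1.$$
Together with §4.3, this gives equality. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** Let $Z\in M_n(W)$ be admissible of signature $\rho$, written in blocks of sizes $n_1,n_2$. Suppose that $\pi^e\mid Z_{21}$ and $\pi\mid Z_{12}$.

1. The cokernels $Q_1,Q_2$ of $Z_{11},Z_{22}$ over $W/p$ are free over $\mathcal O_C/p$.
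2. If $p\nmid e$, then $\rho=\rho_1+\rho_2$ with $\operatorname{inv}\bar Z_{bb}\in\mathrm{Horn}_{n_b}(\rho_b)$ for $b=1,2$.

*Proof.* By Lemma 3.1, the module $\omega=\operatorname{coker}Z$ is free over $\mathcal O_C$, of rank $D$ equal to the sum of $\rho$. If one block is empty, the lemma follows from this and Proposition 3.2. So assume $n_1,n_2>0$.

(1) The snake lemma gives an exact sequence
$$0\to Q_1\to\omega/p\omega\to Q_2\to0.\tag{5.1}$$
In particular, $Q_1$ and $Q_2$ are killed by $t$.

The proof of (4.1), with $P_1=P_2=1$ and $\eta=0$, gives an integer $a$ such that
$$v_s(\det Z_{11})=as,\qquad v_s(\det Z_{22})=(D-a)s\qquad(0<s<1/e).$$
Hence $v(\det\bar Z_{11})\ge a/e$ and $v(\det\bar Z_{22})\ge(D-a)/e$. The two left sides add up to $D/e$, so both are equalities. Thus the valuations of the elementary divisors of the $R$-module $Q_1$ add up to $a$, and each is at most $1$.

Moreover, the coefficient of $\pi^a$ in $\det Z_{11}$ is a unit. So the image of $\det Z_{11}$ in the discrete valuation ring $W\otimes_{A_{\inf}}W(k)$ has $\pi$-adic order at most $a$. This gives $\dim_k(Q_1\otimes_R k)\le a$, so $Q_1$ has at most $a$ nontrivial elementary divisors. Therefore $Q_1\cong(R/t)^a$. The same argument applies to $Q_2$.

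(2) *Removing the slopes equal to $1$.* The matrices with the stated divisibility properties form a ring. It contains $\xi Z^{-1}$, as one sees over $S$ and over $C^\flat$.

If $1$ occurs in $\operatorname{inv}\bar Z$, then $\xi Z^{-1}$ has a unit entry, necessarily in a diagonal block. Clearing its row and column uses only elementary matrices in this ring. These operations do not change $\operatorname{inv}\bar Z_{11}$ or $\operatorname{inv}\bar Z_{22}$, and they split off a $1\times1$ block $(\xi)$ from $Z$.

On the Hermitian side, such a block corresponds to a line on which all $e$ projections are the identity. By induction on $n$, we may therefore assume that all entries of $\operatorname{inv}\bar Z$ are less than $1$.

*Deforming the action.* Since $p\nmid e$, we may choose $\pi$ with $\pi^e\in F^{\rm nr}$. Put $q=\upsilon(\pi^e)$, so that $W/\xi=\mathcal O_C[u]/(u^e-q)$. Let $\Pi$ be the action of $\pi$ on $\omega$. By the reduction just made, $\Pi^{e-1}=q\Pi^{-1}$ vanishes on $\omega\otimes k$.

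By (1) and (5.1), $Q_1$ lifts to an $\mathcal O_C$-direct summand $\omega_1\subset\omega$. It is $\Pi$-stable modulo $p$. So there is $E\in\operatorname{End}_{\mathcal O_C}(\omega)$ such that $\Pi-qE$ preserves $\omega_1$. Over $\mathcal O_C\langle x\rangle$ put $\Pi_x=\Pi-xqE$. Then
$$\Pi_x^e=q(1-T_x),\qquad T_x\equiv xT\pmod q,\qquad T=\sum_{l=0}^{e-1}\Pi^lE\,\Pi^{e-1-l}.$$

The operator $T$ commutes with $\Pi$, since $\Pi^e$ is a scalar. On $\omega\otimes k$ it kills $\ker\Pi$, because $\Pi^{e-1}=0$ there. So it maps $\ker\Pi^l$ into $\ker\Pi^{l-1}$, and it is nilpotent on $\omega\otimes k$. Hence $T_x$ is topologically nilpotent.

Since $1/e\in\mathbb Z_p$, the binomial series $U_x=(1-T_x)^{-1/e}$ converges to an invertible matrix over $\mathcal O_C\langle x\rangle$. It commutes with $\Pi_x$, and
$$(\Pi_xU_x)^e=q.$$
The eigenprojectors of $\Pi_xU_x$ are idempotent matrices over the domain $C\langle x\rangle$, so their ranks are constant. At $x=0$ we have $\Pi_0U_0=\Pi$. Therefore $\Pi_1U_1$ has eigenvalue multiplicities $\rho$.

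*Conclusion.* The operators $\Pi_1$ and $U_1^{\pm1}$ preserve $\omega_1$. Let $\pi$ act on $\omega_1$ and on $\omega_2=\omega/\omega_1$ through $\Pi_1U_1$. These become $W/\xi$-modules, free over $\mathcal O_C$, whose signatures $\rho_1,\rho_2$ add up to $\rho$.

The cokernel of $\Pi_1U_1$ on $\omega_b$ is killed by $q$ and equals the cokernel of $\Pi_1$. It is therefore $Q_b/\pi Q_b=\operatorname{coker}\bar Z_{bb}$. By Nakayama's lemma there is a surjection $W^{n_b}\to\omega_b$.

The module $\omega_b$ is a successive extension of modules $W/\xi_\tau$, so it has a finite free resolution of length one. By Schanuel's lemma the kernel of the surjection is finite projective, hence free of rank $n_b$. Thus $\omega_b$ is the cokernel of an admissible matrix of size $n_b$ and signature $\rho_b$. Proposition 3.2 now gives (2). ∎

*Proof of Theorem C.* Suppose that $\lambda_i>\lambda_{i+1}$ and $\mathrm{HN}(H[p],\iota)(i)=\lambda(i)$. A concave polygon below $\lambda$ that passes through a vertex of $\lambda$ has a vertex there. Let $G$ be the corresponding Harder–Narasimhan step.

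Case 1 of §4.3 is excluded because $\gamma>0$. In Case 2 we have $\Theta=0$, so (4.6) forces all $\delta_\upsilon$ and $\varepsilon_\upsilon$ to vanish.

In the proof of Lemma 4.1 we then have $\alpha=\sigma$ and $\eta=0$. So $P_1,P_2\in GL_n(W_\upsilon)$, and $Z=P_2^{-1}A_\upsilon P_1$ satisfies the hypotheses of Lemma 5.1 with $(n_1,n_2)=(n-i,i)$.

The matrix $\bar Z$ is block diagonal and $v(\det\bar Z_{11})=\sigma_\upsilon$. Hence
$$\operatorname{inv}\bar Z_{11}=(\lambda^\upsilon_{i+1},\dots,\lambda^\upsilon_n),\qquad\operatorname{inv}\bar Z_{22}=(\lambda^\upsilon_1,\dots,\lambda^\upsilon_i).$$
The columns of $X_\upsilon$ span a direct summand of $M_\upsilon/pM_\upsilon$. It agrees with $N_\upsilon$ after inverting $t$, so it equals $N_\upsilon$. Thus $Q_2=\omega_{G,\upsilon}$. Lemma 5.1 gives part 1 and the necessity in part 2.

For the sufficiency, Theorem A gives groups $H_+$ and $H_-$ of signatures $r_+$ and $r_-$ whose partial Hodge polygons are the two given pieces. Take $H=H_+\times H_-$. Its subgroup $H_+[p]$ has height $di$ and degree $d\lambda(i)$, so $\mathrm{HN}(H[p],\iota)(i)=\lambda(i)$. This direction does not use tameness. ∎

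## 6. Proof of Theorem D

Put $\Gamma=\Gamma_C$, which is divisible. For $a\in\Gamma$, let $t^a$ denote any element of $C^\flat$ of valuation $a$. Write $x\prec\lambda$ if the decreasing rearrangement of $x$ is $\le\lambda$. The next lemma is the non-archimedean form of a theorem of A. Horn [H], with the classical inductive proof.

**Lemma 6.1.** Let $\lambda\in\Gamma^n$ be decreasing and nonnegative, and let $x\in\Gamma^n$ satisfy $x\prec\lambda$. Then there is a lower triangular $X\in M_n(R)$ with $\operatorname{inv}X=\lambda$ and $v(X_{jj})=x_j$ for all $j$.

*Proof.* The case $n=1$ is clear. For $n>1$, choose $l$ with $\lambda_l\ge x_1\ge\lambda_{l+1}$. Let $\lambda'$ be obtained from $\lambda$ by replacing the pair $\lambda_l,\lambda_{l+1}$ with the single entry $\lambda'_l=\lambda_l+\lambda_{l+1}-x_1$. This tuple is still decreasing.

A sum of $j$ of the numbers $x_2,\dots,x_n$ is at most $\lambda(j)$, and also at most $\lambda(j+1)-x_1$. The first bound equals $\lambda'(j)$ for $j<l$, and the second equals $\lambda'(j)$ for $j\ge l$. So $(x_2,\dots,x_n)\prec\lambda'$.

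By induction there is a corresponding triangular matrix $X'=g\operatorname{diag}(t^{\lambda'_j})g'$ with $g,g'\in GL_{n-1}(R)$. Let $g_l$ be the $l$-th column of $g$, and put
$$X=\begin{pmatrix}t^{x_1}&0\\t^{\lambda_{l+1}}g_l&X'\end{pmatrix}.$$
This matrix is equivalent to the direct sum of the entries $t^{\lambda_j}$, for $j\ne l,l+1$, and the block
$$\begin{pmatrix}t^{x_1}&0\\t^{\lambda_{l+1}}&t^{\lambda'_l}\end{pmatrix}.$$
The least valuation of an entry of this block is $\lambda_{l+1}$, and its determinant has valuation $\lambda_l+\lambda_{l+1}$. So its invariants are $(\lambda_l,\lambda_{l+1})$. ∎

*Proof of Theorem D.* The conditions are necessary by Theorem A and (1.1).

Conversely, suppose that they hold, and put $\lambda=\frac1f\sum\lambda^\upsilon$. By the Hardy–Littlewood–Pólya theorem, $x\prec\lambda$ if and only if $x$ is the image of $\lambda$ under a doubly stochastic matrix. Write $\nu=B\lambda$ with $B$ doubly stochastic. The vectors $x^\upsilon=B\lambda^\upsilon$ satisfy
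$$x^\upsilon\prec\lambda^\upsilon,\qquad\sum_\upsilon x^\upsilon=f\nu.$$
These conditions form a finite system of linear inequalities with integer coefficients and constants in $\Gamma$. By Fourier–Motzkin elimination, the system also has a solution with all $x^\upsilon\in\Gamma^n$.

Lemma 6.1 gives lower triangular matrices $\bar A_\upsilon$ with invariants $\lambda^\upsilon$ and diagonal valuations $x^\upsilon$. By Proposition 3.2 they describe $H[\pi]$ for some $(H,\iota)$ of signature $r$.

For each $j$, the last $n-j$ basis vectors in all components span a saturated submodule stable under $\Phi$ and $k_F$. These submodules give a $k_F$-stable filtration
$$0=G_0\subset G_1\subset\dots\subset G_n=H[\pi],$$
in which $G_j/G_{j-1}$ has height $f$ and degree $\sum_\upsilon x^\upsilon_j=f\nu_j$.

Each quotient is semistable. Indeed, its Harder–Narasimhan filtration is $k_F$-stable, and the height of a $k_F$-stable subgroup is divisible by $f$. The slopes $\nu_j$ are nonincreasing, so grouping equal slopes gives the Harder–Narasimhan filtration of $H[\pi]$. Hence $\mathrm{HN}(H[\pi],\iota^{\rm nr})=\nu$. ∎

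## References

[ALB] J. Anschütz, A.-C. Le Bras, *Prismatic Dieudonné theory*, Forum Math. Pi 11 (2023); arXiv:1907.10525.

[B] S. Bijakowski, *Hodge stratification in low dimension*, arXiv:2204.10121.

[BH] S. Bijakowski, V. Hernandez, *Groupes $p$-divisibles avec condition de Pappas–Rapoport et invariants de Hasse*, J. Éc. polytech. Math. 4 (2017), 935–972.

[BM] S. Bijakowski, A. Marrama, *The integral Hodge polygon for $p$-divisible groups with endomorphism structure*, Tunisian J. Math. 6 (2024), 189–224; arXiv:2303.06166.

[Fa] L. Fargues, *La filtration de Harder–Narasimhan des schémas en groupes finis et plats*, J. reine angew. Math. 645 (2010), 1–39.

[FF] L. Fargues, J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge $p$-adique*, Astérisque 406 (2018).

[Fu] W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. Amer. Math. Soc. 37 (2000), 209–249.

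[H] A. Horn, *On the eigenvalues of a matrix with prescribed singular values*, Proc. Amer. Math. Soc. 5 (1954), 4–7.

[KLM] M. Kapovich, B. Leeb, J. Millson, *Polygons in buildings and their refined side lengths*, Geom. Funct. Anal. 19 (2009); arXiv:math/0406305.

[L] E. Lau, *Dieudonné theory over semiperfect rings and perfectoid rings*, Compos. Math. 154 (2018); arXiv:1603.07831.

[Ma] A. Marrama, *Hodge–Newton filtration for $p$-divisible groups with ramified endomorphism structure*, Doc. Math. 27 (2022), 1805–1863.

[Me] W. Messing, *The Crystals Associated to Barsotti–Tate Groups*, Lecture Notes in Math. 264, Springer, 1972.

[PR] G. Pappas, M. Rapoport, *Local models in the ramified case II: splitting models*, Duke Math. J. 127 (2005), 193–250.

[R] A. Robinson, *Complete Theories*, North-Holland, 1956.

[SW] P. Scholze, J. Weinstein, *Berkeley Lectures on $p$-adic Geometry*, Ann. of Math. Studies 207, Princeton, 2020.

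[Sh] X. Shen, *On the Hodge–Newton filtration for $p$-divisible groups with additional structures*, Int. Math. Res. Not. 2014, no. 13, 3582–3631.
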